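\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Stability of square vortex solitons for every angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the flat-top vortex solitons of a cubic-quintic medium are spectrally stable for every topological charge $l$, provided the propagation constant $\beta$ is close enough to its critical value $\beta_{cr}$. Previous support for this statement was numerical or heuristic. We also obtain the exact asymptotic width of the stability window, $15\beta_{cr}/(16l^2)$. For large $l$ the window ends when the ratio of the inner to the outer radius of the ring reaches $3/5$, and a quadrupole mode then grows. Close to $\beta_{cr}$, the vortices are moreover nonlinearly stable under perturbations that keep a discrete rotational symmetry.
\end{abstract}

\maketitle

\section{Introduction}

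An optical vortex is a zero of the field around which the phase advances by $2\pi l$. A self-focusing material can trap such a field in a bright ring, but the ring usually breaks into filaments \cite{firth}. For power nonlinearities and large $l$, this instability is a theorem \cite{mizumachi}.

A defocusing quintic term changes the picture. Stable rings with $l=1$ were seen in simulations \cite{quiroga}, and eigenvalue computations added $l=2$ \cite{towers}. Pego and Warchall \cite{pego} computed Evans functions for $l\le5$. They found stability windows next to the cutoff $\beta_{cr}$, of width roughly proportional to $l^{-2}$, and predicted a window for each $l$. They also described the ring formally as a pair of kinks. Davydova and Yakimenko \cite{davydova} attributed the stabilization to surface tension. Michinel, Salgueiro and Paz-Alonso \cite{michinel} found windows numerically for charges as high as $l=50$, and conjectured that they never close. A later frozen-profile approximation \cite{caplan} gives a width that does not shrink to zero, although its authors' simulations favor Ref.~\cite{pego}. The rigorous nonlinear theory of Ref.~\cite{cuccagna} takes spectral stability as a numerical input. We know of no proof of it for any $l\geq1$.

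In this work we prove the conjecture for all $l$. We also show that the lower edge $\beta_l$ of the window obeys
\begin{equation}\label{law}
\lim_{l\to\infty}l^2(\beta_{cr}-\beta_l)=\frac{15}{16}\,\beta_{cr}.
\end{equation}

We begin with the model, the precise statements and the shape of the stationary states. Next we estimate the second variation of the energy. The central step there is a positivity inequality for a vortex core of arbitrary charge. Finally, we apply these estimates to each azimuthal order.

\section{The model}

The beam envelope satisfies
\[
i\Psi_z+\nabla_\perp^2\Psi+(n_2|\Psi|^2-n_4|\Psi|^4)\Psi=0,\qquad n_2,n_4>0 .
\]
By a \emph{vortex} we mean a smooth localized solution $\psi(r)e^{il\phi+i\beta z}$ with $l\geq1$ and $\psi>0$ for $r>0$. Vortices exist for every $l$ and every $0<\beta<\beta_{cr}=3n_2^2/(16n_4)$, and they decay exponentially \cite{iaia,pego}. We do not assume that they are unique.

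We measure $\Psi$ in units of $(3n_2/4n_4)^{1/2}$, $r$ in units of $\beta_{cr}^{-1/2}$ and $z$ in units of $\beta_{cr}^{-1}$. With $f$ the scaled profile, put
\begin{gather*}
\epsilon=1-\beta/\beta_{cr},\qquad \nu=\epsilon-l^2/r^2,\qquad \rho=f^2,\qquad \delta=1-\rho,\qquad h=rf'/f,\\
W=\rho\delta^2,\qquad G=dW/d\rho=\delta(1-3\rho).
\end{gather*}
Then
\begin{equation}\label{ode}
f''+f'/r=(G-\nu)f .
\end{equation}
Add to $f$ the perturbation $w_+e^{i(p\phi-\mu z)}+[w_-e^{i(p\phi-\mu z)}]^*$, and set $a=w_-+w_+$, $b=w_--w_+$. Linearization gives
\begin{equation}\label{pencil}
H_p(\mu)\binom ab=0,\qquad
H_p(\mu)=\begin{pmatrix}L_++p^2/r^2&\mu-2lp/r^2\\ \mu-2lp/r^2&L_-+p^2/r^2\end{pmatrix},
\end{equation}
where $L_-=-\nabla_r^2+G-\nu$, $L_+=-\nabla_r^2+V$ and $V=1-12\rho+15\rho^2-\nu$. By symmetry we may take $p\geq0$. The essential spectrum has real $\mu$ \cite{pego}. Thus a vortex is \emph{spectrally stable} if Eq.~(\ref{pencil}) has no nonzero finite-energy solution with nonreal $\mu$, for any $p$. Translation invariance gives
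\begin{equation}\label{trans}
(L_++r^{-2})f'=2l^2f/r^3,\qquad H_1(0)\zeta=0,\qquad\zeta=(f',lf/r).
\end{equation}

We will prove three statements.
\begin{itemize}
\item[(I)] For each $l\geq1$, all vortices with $\epsilon$ small enough are spectrally stable.
\item[(II)] Let $0<\kappa_1<15/16<\kappa_2<\kappa_3$, and let $l$ be large enough. All vortices with $0<\epsilon l^2\le\kappa_1$ are spectrally stable. All vortices with $\kappa_2\le\epsilon l^2\le\kappa_3$ have a growing mode with $p=2$.
\item[(III)] For each $l\geq1$ and $\epsilon$ small enough, every vortex is orbitally stable in $H^1(\mathbb R^2)$, modulo a constant phase, among fields with $\Psi(r,\phi+2\pi/k)=e^{2\pi il/k}\Psi(r,\phi)$. Here $k\geq2$ is any integer.
\end{itemize}
Let $(\beta_l,\beta_{cr})$ be the largest interval ending at $\beta_{cr}$ on which all vortices of charge $l$ are spectrally stable. Then (I) says that $\beta_l<\beta_{cr}$, and (II) gives Eq.~(\ref{law}).

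A failure of any of these statements would produce a sequence of counterexamples with
\[
\epsilon\to0,\qquad \epsilon l^2\to\kappa\in[0,\infty),\qquad l\ \text{constant or}\ l\to\infty .
\]
It therefore suffices to study such sequences, passing freely to subsequences. Limits and the symbol $o(1)$ refer to the sequence, and the positive constants $c,C$ are uniform along it.

\subsection{Shape of the stationary states}\label{shape}

At the maximum of $f$ we have $G\le\epsilon$, so $1/4<\max\rho\le1+\epsilon$. Let $R_1$ and $R_2$ be the first and last radii at which $\rho=1/4$, and let $d(r)$ be the distance to the nearer of them. Let $F$ be the kink, defined by $F'=F(1-F^2)$ and $F(0)=1/2$. It has $\int F'^2=1/4$. The profiles have the following properties.

(a) Outside the ring they decay exponentially:
\begin{equation}\label{tails}
\max(l,r/4)\le h\le l+r\quad(r\le R_1),\qquad \rho'\le-\rho/2\quad(r\geq R_2).
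\end{equation}

(b) On $(R_1,R_2)$ we have $\rho>1/4$ and
\begin{equation}\label{bulk}
|\delta|\le C\Big(e^{-d}+\epsilon+\frac{l^2}{r^2}\Big),\qquad
|f'|+|f''|\le C\Big(e^{-d}+\frac{l^2}{r^3}\Big),\qquad
f'\geq\frac{cl^2}{r^3}-Ce^{r-R_2}.
\end{equation}

(c) Locally, $f(R_2+s)\to F(-s)$. If $l\to\infty$, also $f(R_1+s)\to F(s)$. If $l$ is constant, $R_1$ is bounded and $f$ converges locally uniformly to a \emph{core} $f_0$. This is a solution of Eq.~(\ref{ode}) with $\epsilon=0$ and $f_0'>0$. At infinity, $f_0'$ and $1-f_0^2$ are bounded above and below by positive multiples of $r^{-3}$ and $r^{-2}$, respectively.

(d) The ratio $R_1/R_2$ tends to some $q\in[0,1)$, and
\begin{equation}\label{radii}
\kappa=\frac{q}{4(1-q)^2},\qquad \epsilon R_2\to X\equiv\frac1{2(1-q)},\qquad \frac{l^2}{R_2}\to qX .
\end{equation}
If $l\to\infty$, also $l^2/R_1\to X$.

To prove (a), note that $1/8\le G-\epsilon\le1$ wherever $\rho\le1/4$. The bounds then follow by comparison in
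\[
rh'+h^2=l^2+r^2(G-\epsilon),\qquad h(0)=l .
\]
In particular, beyond $R_2$ the positive function $j=-f'/f$ satisfies $j'\le j^2-1/8$, which forces $j\geq8^{-1/2}$. Since $G\geq-1/3$, the same equation gives $h\geq l/2$ for $r\le l$. As $\rho\le2$, it follows that $R_1\geq l/8$.

For the other properties we use $E=f'^2-W+\nu\rho$, which satisfies
\begin{equation}\label{E}
E'=-2f'^2/r+2l^2\rho/r^3,\qquad (r^2E)'=-2r(W-\epsilon\rho).
\end{equation}
Suppose that $R_1\to\infty$. The second identity and (a) give $E(R_1)=O(1/R_1)$. A limit of $f(R_1+s)$ is therefore a bounded solution of $f'^2=W+\rho\lim(l/R_1)^2$. Boundedness forces $l/R_1\to0$, and the limit is $F$. If instead $R_1$ is bounded, then $l$ is constant and $f$ converges to a solution $f_0$ with $\epsilon=0$. The maximum principle gives $0<f_0<1$.

Let $r_m$ be the first positive zero of $f'$, and let $\rho_m=\rho(r_m)$. We have $f''(r_m)<0$, since otherwise $f'''(r_m)<0$ and $f'$ would be negative just before $r_m$. The function $Y=E-\nu\rho_m$ obeys
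\begin{equation}\label{Y}
Y'=-\frac{2f'^2}{r}-\frac{2l^2(\rho_m-\rho)}{r^3},\qquad Y(r_m)=-W(\rho_m),\qquad Y(\infty)=-\epsilon\rho_m .
\end{equation}
A first return of $\rho$ to $\rho_m$ would require $Y\geq Y(r_m)$, which is impossible. Hence $Y$ decreases on $(r_m,\infty)$, and $|1-\rho_m|<\sqrt\epsilon$.

It follows that $r_m-R_1\to\infty$. Thus $f_0$ is monotone, and $f_0'>0$ by Eq.~(\ref{trans}). Its limit at infinity is $1$, because $E\geq-2l^2/r^2$ by Eq.~(\ref{E}). It also follows that $\nu$ and $f'^2-W$ tend to zero uniformly on $(r_m,\infty)$. There $f$ is close to a kink or a reflected kink around any point at which $\rho$ stays away from $0$ and $1$. So, in each component of $\{\rho>1/4\}$, $\rho$ is as close to $1$ as we wish, except within a bounded distance of the ends.

Let $(R',R_2)$ be the last component. Away from its ends we have $V\geq3$ and
\[
[-\nabla_r^2+f(1+f)(3\rho-1)](1-f)=-\nu f,
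\]
where the potential also exceeds $3$. Apply the maximum principle to this equation and to Eq.~(\ref{trans}), with barriers built from $e^{\pm r}$, $\epsilon$, $l^2/r^2$ and $l^2/r^3$. This gives the two upper bounds in Eq.~(\ref{bulk}) on that component, with $d$ measured from its ends. The bound on $f''$ follows by interpolation.

Take $r_-=0$ if $R'=R_1$, and otherwise let $r_-$ be the minimum point of $f$ in the gap preceding $R'$. In both cases $r^2E\le0$ at $r_-$, so $\int_{r_-}^\infty r(W-\epsilon\rho)\,dr\le0$. The integrand is positive where $\rho\le1/4$, and the outer kink contributes at least $cR_2$. Therefore $R_2-R'\geq c/\epsilon$.

At the midpoint $\bar r$ of the component we now have $\delta=O(\epsilon)$, $f'=O(\epsilon^2)$ and $E=\nu+O(\epsilon^2)$. Integrating $E'$ from $\bar r$ to infinity yields
\begin{equation}\label{outer}
\epsilon+O(\epsilon^2)=\frac{l^2}{R_2^2}+\frac{1/2+o(1)}{R_2},
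\end{equation}
so $R_2\le C/\epsilon$. If $R'\neq R_1$, the kink at $R'$ would give $Y(\bar r)\le-c\epsilon$ by Eq.~(\ref{Y}). But direct evaluation gives $Y(\bar r)=O(\epsilon^{3/2})$. Hence $R'=R_1$. The lower bound in Eq.~(\ref{bulk}) follows because its right side is a subsolution of Eq.~(\ref{trans}) away from the ends.

Finally, if $R_1\to\infty$, integration of $E'$ from $R_1/2$ to $\bar r$ gives
\begin{equation}\label{inner}
\epsilon+O(\epsilon^2)+\frac{1/2+o(1)}{R_1}=[1+o(1)]\frac{l^2}{R_1^2}.
\end{equation}
Then $R_1\le Cl^2$, so this case occurs exactly when $l\to\infty$. By Eqs.~(\ref{outer}) and (\ref{inner}), both $\epsilon R_2$ and $l^2/R_1$ tend to the positive root of $X^2=\kappa+X/2$, and $q=\kappa/X^2$. For constant $l$ we have $q=\kappa=0$. This proves (b)--(d).

\section{Variational analysis}

We use the scalar product of $L^2(r\,dr)$, with norm $\|\cdot\|$, and write $\|a\|_1^2=\|a'\|^2+\|a\|^2+\|la/r\|^2$. With $b=f\gamma$ and real $\mu$, the quadratic form of $H_p(\mu)$ is
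\begin{gather*}
\mathcal H_p(\mu)=\mathcal A_p+\mathcal B_p+2\int\Big(\mu-\frac{2lp}{r^2}\Big)ab\,r\,dr,\\
\mathcal A_p=\int\Big[a'^2+\Big(V+\frac{p^2}{r^2}\Big)a^2\Big]r\,dr,\qquad
\mathcal B_p=\int\rho\Big(\gamma'^2+\frac{p^2\gamma^2}{r^2}\Big)r\,dr .
\end{gather*}
A superscript will indicate a restricted interval of integration. For lower bounds it suffices to take real test functions vanishing near $0$ and $\infty$, because $C_c^\infty(\mathbb R^2\setminus\{0\})$ is dense in $H^1(\mathbb R^2)$.

\subsection{Criteria for a real spectrum}

The following are variants of the usual Krein signature argument. Order $p$ has no nonreal eigenvalue in each of these cases:
\begin{itemize}
\item[(i)] $\mathcal H_p(\mu_0)\geq0$ for some real $\mu_0$;
\item[(ii)] $p=1$, and $\mathcal H_1(\mu_0)\geq0$ on a subspace of codimension one, for some real $\mu_0\neq0$;
\item[(iii)] $p=0$, and $\mathcal A_0(a)>0$ for all nonzero $a\perp f$.
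\end{itemize}

Indeed, write $H_p(\mu)=H_p(0)+\mu J$, where $J$ exchanges the two components. An eigenvector $w$ with nonreal $\mu$ has $\langle Jw,w\rangle=0$, so $\mathcal H_p(\mu_0)$ vanishes on $w$ for every real $\mu_0$. In case (i) this implies $0=H_p(\mu_0)w=(\mu_0-\mu)Jw$, a contradiction.

In case (ii), Eq.~(\ref{trans}) gives $\langle Jw,\zeta\rangle=0$, and $\langle J\zeta,\zeta\rangle=l\int\rho'dr=0$. So the form vanishes on the plane spanned by $\zeta$ and $w$. Some nonzero $c_1\zeta+c_2w$ is orthogonal to the negative spectral subspace of $H_1(\mu_0)$, and hence lies in its kernel. Then $c_1\mu_0\zeta+c_2(\mu_0-\mu)w=0$, which is impossible.

In case (iii), $L_-b=-\mu a$ gives $a\perp f$. Now $\mathcal A_0+\mathcal B_0=0$ forces $a=0$, and then $b=0$.

We will factor out the translation mode, as is done for the degree-one Ginzburg-Landau vortex \cite{mironescu}. If $f'>0$ on $(0,s]$, put $a=f'x$ and $\gamma=ly/r$. Integration by parts with Eq.~(\ref{trans}) gives
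\begin{align}
\mathcal A_p^{(0,s)}&=\int_0^s\Big[rf'^2x'^2+\Big(\frac{l^2\rho'}{r^2}+\frac{(p^2-1)f'^2}{r}\Big)x^2\Big]dr+\Theta(s),\label{Arep}\\
\mathcal H_1^{(0,s)}(\mu)&=\int_0^s\Big[rf'^2x'^2+\frac{l^2\rho y'^2}{r}+\rho'\Big(\frac{l^2(x-y)^2}{r^2}+\mu lxy\Big)\Big]dr+\Theta(s)-b(s)^2,\label{Hrep}
\end{align}
where $\Theta(s)=s\,a(s)^2f''(s)/f'(s)$. We also note that
\begin{equation}\label{mono}
\mathcal H_{p+1}(0)-\mathcal H_p(0)=\int[(2p+1)(a^2+b^2)-4lab]\frac{dr}{r}\geq0\qquad(p\geq l).
\end{equation}

\subsection{Positivity of the core}

In this subsection $f=f_0$ and $\epsilon=0$. We show that for $2\le p\le\max(l,2)$ there is a number $m<p$ such that, for all large $K$,
\begin{equation}\label{core}
\mathcal A_0^{(0,K)}\geq\Theta(K),\qquad \mathcal H_p^{(0,K)}(0)\geq\Theta(K)-m\gamma(K)^2 .
\end{equation}
The second inequality is what prevents a multiply charged core from splitting.

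The proof rests on the function $P=f'^2-W$. It has the sign of $h-r\delta$, and it satisfies
\begin{equation}\label{P}
P'=\frac{l^2\rho'}{r^2}-\frac{2f'^2}{r}=\frac{\rho'(l^2-h)}{r^2},\qquad (r^2P)'=l^2\rho'-2rW .
\end{equation}

\emph{Sign of $P$.} Near the origin $P>0$. It takes negative values at arbitrarily large radii, since otherwise $\delta$ would decay exponentially. Suppose that a component of $\{P<0\}$ is followed by a component of $\{P>0\}$, which is then bounded.

In the former, $r\delta>h>l^2$ at some point, while $r\delta=h\le l^2$ at the right end. So somewhere in it $0>(r\delta)'=\delta-2\rho h>\delta(1-2\rho r)$, and $2\rho r>1$ from there on. In the later component, $(r\delta)'<\delta(1-2\rho r)<0$. However, Eq.~(\ref{P}) requires $r\delta\le l^2$ at its left end and $r\delta\geq l^2$ at its right end, a contradiction. Hence there is a radius $r_0$ with $P\geq0$ before it and $P\le0$ after it.

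\emph{Bounds for $r>r_0$.} Put $\delta_0=\delta(r_0)$ and $\tau=\delta/\delta_0\in(0,1)$. We claim that
\begin{equation}\label{three}
-P\le\frac{\delta_0^3-\delta^3}{12l^2},\qquad r\geq\frac{2l^2}{\delta_0+\delta},\qquad h\le2l^2 .
\end{equation}
Since $h\le r\delta$, we have
\[
dP/d\rho\geq l^2/r^2-\delta/r\geq-\delta^2/(4l^2),
\]
and integration gives the first bound. The second is immediate if $r\geq2l^2/\delta_0$. Otherwise $l^2/r^2-\delta/r$ is decreasing in $r$, at fixed $\delta$, over the whole range of integration. Then
\[
0\geq P\geq(\delta_0-\delta)\Big(\frac{l^2}{r^2}-\frac{\delta_0+\delta}{2r}\Big),
\]
as required. For the third, note that $r^2P\to0$ at infinity and that $P\le0$ implies $2W\geq\delta\rho'$. Thus Eq.~(\ref{P}) gives
\[
l^2\delta\geq\int_r^\infty2sW\,ds\geq r\delta^2/2,
\]
so $h\le r\delta\le2l^2$.

\emph{A multiplier.} Let $N(r)$ be locally Lipschitz apart from upward jumps, with $N(K)=0$. Insert $rf'^2x'^2\geq-2Nxx'-N^2x^2/(rf'^2)$ in Eq.~(\ref{Arep}) and integrate by parts. The jumps contribute nonnegative terms, so
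\begin{equation}\label{Phi}
\mathcal A_p^{(0,K)}\geq\Theta(K)+\int_0^K\Phi x^2dr,\qquad
\Phi=\frac{l^2\rho'}{r^2}+N'+\frac{(p^2-1)f'^2-N^2/f'^2}{r}.
\end{equation}

For $p=0$, take $N=-P$ before $r_0$ and $N=0$ after it. In the first region $\Phi=(f'^2-P^2/f'^2)/r\geq0$, because $0\le P\le f'^2$. In the second, $\Phi=\rho'(l^2-h/2)/r^2\geq0$. This proves the first part of Eq.~(\ref{core}). For $l=1$ the second part follows from Eqs.~(\ref{Hrep}) and (\ref{mono}), with $m=1$.

Now let $2\le p\le l$. Define $\lambda>0$ by $\lambda^2/4+2\lambda=p^2-1$, and set $n=1+\lambda=2\sqrt{p^2+3}-3$. We choose
\[
N=\begin{cases}(p-1)P,&r\le r_0,\\ \lambda\max(P,-f'^2/2),&r>r_0,\ 4l^2\tau\geq1,\\ 0,&r>r_0,\ 4l^2\tau<1.\end{cases}
\]
Its only jump is upward. We claim that $\Phi\geq\Lambda l^2\rho'/r^2$, where $\Lambda=p$ for $r<r_0$, and for $r>r_0$
\[
\Lambda=\begin{cases}n,&4l^2\tau\geq3,\\ 1+\lambda(4l^2\tau-1)/2,&1\le4l^2\tau\le3,\\ 1,&4l^2\tau\le1.\end{cases}
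\]
Where $N=(p-1)P$, this follows from Eq.~(\ref{P}) and $|P|\le f'^2$. Where $N=\lambda P$, the bound $|P|\le f'^2/2$ and the choice of $\lambda$ give $\Phi\geq nl^2\rho'/r^2$. Where $N=0$ the claim is evident.

In the remaining case $N=-\lambda f'^2/2$, and Eq.~(\ref{ode}) gives
\[
\Phi=\Big[1+\frac\lambda2(g-1)\Big]\frac{l^2\rho'}{r^2}+\frac{3\lambda f'^2}{r},\qquad g=\frac{r^2\delta(2-3\delta)}{l^2}.
\]
Here $-P\geq W/3$. The first bound in Eq.~(\ref{three}), with $\delta_0-\delta\le\rho$, yields $4l^2\tau^2\le1+\tau+\tau^2$. Hence $\tau<1/3$. The second bound then gives
\[
g\geq4l^2\tau\,\frac{2-3\tau}{(1+\tau)^2}\geq\min(4l^2\tau,3).
\]
For the last step, the fraction exceeds $1$ when $\tau\le3/17$. On $[3/17,1/3]$ we use $l\geq2$ and $16\tau(2-3\tau)-3(1+\tau)^2=(17\tau-3)(1-3\tau)$. The claim is proved.

\emph{The phase term.} Direct integration gives
\begin{equation}\label{key}
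\int_0^1\frac{d\tau}{\Lambda}=\frac1n+\frac1{4l^2}\Big[1-\frac3n+\frac{2\ln n}{n-1}\Big]<\frac1p .
\end{equation}
To check the inequality for $p=2$, note that $n=2\sqrt7-3$, so $1/n<0.4365$ and the bracket is less than $0.98$. The sum is then below $0.498$. For $3\le p\le l$ we have $n\geq6p/5$. The bracket is less than $2$, since $2\ln n/(n-1)\le1+1/n$, so the sum is below $5/(6p)+1/(6p)$.

Define $M=p^2\int_0^\rho d\rho/\Lambda$. It equals $p\rho$ up to $r_0$ and is convex in $\rho$ afterwards. By Eq.~(\ref{key}), its value $m$ at $\rho=1$ is less than $p$. Therefore $0\le M\le p\rho$ everywhere, and
\[
\mathcal B_p^{(0,K)}\geq\int_0^K2p\rho|\gamma\gamma'|\,dr\geq-\int_0^KM(\gamma^2)'dr\geq\int_0^K\frac{p^2\rho'\gamma^2}{\Lambda}dr-m\gamma(K)^2 .
\]
Adding Eq.~(\ref{Phi}) and the coupling term $-2lp\int\rho'x\gamma\,dr/r$ completes a square:
\[
\mathcal H_p^{(0,K)}(0)\geq\int_0^K\frac{\rho'}{\Lambda}\Big(\frac{\Lambda lx}{r}-p\gamma\Big)^2dr+\Theta(K)-m\gamma(K)^2 .
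\]
This proves Eq.~(\ref{core}).

\subsection{Displacements of the boundaries}

We return to the finite beam and first suppose that $l\to\infty$. Let $\chi_1$ and $\chi_2$ be smooth cutoffs supported to the left and right of $\bar r=(R_1+R_2)/2$, each equal to $1$ beyond unit distance from $\bar r$. The functions $\varphi_i=\sqrt{R_i}\,\chi_if'$ describe displacements of the two boundaries. Near $\bar r$, both $f'$ and $f''$ are $O(R_2^{-2})$. Equation~(\ref{trans}) and properties (a)--(d) therefore give
\[
\|(L_++r^{-2})\varphi_i\|^2=O(1/R_i),\qquad\int\varphi_i^2\frac{dr}{r}\to\frac14,\qquad
\mathcal A_1(\varphi_i)=R_i\int\frac{\chi_i^2l^2\rho'}{r^2}dr+o(1)\to e_i,
\]
with $e_1=X$ and $e_2=-qX$. Write $a=\sum\xi_i\varphi_i+a_\perp$, where $\int a_\perp\varphi_i\,dr/r=0$. Uniformly in $p$,
\begin{equation}\label{split}
\mathcal A_p(a)=\mathcal A_p(a_\perp)+\sum_i\Big[e_i+o(1)+(p^2-1)\Big(\frac14+o(1)\Big)\Big]\xi_i^2+o(1)|\xi|\,\|a_\perp\| .
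\end{equation}

The remainder is coercive:
\begin{equation}\label{gap}
\mathcal A_1(a_\perp)\geq c\|a_\perp\|_1^2 .
\end{equation}
Otherwise there is a sequence with $\|a_\perp\|_1=1$ and $\mathcal A_1(a_\perp)\le o(1)$. Beyond a fixed distance $L$ from the boundaries, $V\geq1/2+l^2/r^2$. The local weak limits of $\sqrt{R_i}\,a_\perp(R_i\pm s)$ are orthogonal to $F'$, and the sum of their energies for the operator $-\partial_s^2+1-12F^2+15F^4$ is nonpositive. That operator has the positive zero mode $F'$ and essential spectrum $[1,\infty)$, so the limits vanish. Then $\mathcal A_1(a_\perp)\geq1/2-o(1)$, a contradiction.

For $p\geq1$ the phase obeys
\begin{equation}\label{trace}
\sup_{[R_1,R_2]}\gamma^2+\int_{r\notin[R_1,R_2]}|\rho'|\gamma^2dr\le\frac{C\mathcal B_p}{p},\qquad
\int_0^{R_1}b^2\frac{dr}{r}\le\frac{C\mathcal B_p}{l},\qquad\|b\|^2\le CR_2^2\mathcal B_p .
\end{equation}
The supremum is controlled by the Sobolev inequality in the variable $\ln r$, since $\rho\geq1/4$ and $q<1$. The integral beside it is estimated by parts, as $\rho$ is monotone in each tail. The second inequality follows from $\rho'\geq2l\rho/r$. For the outer tail in the third, integrate by parts using $(r\rho)'\le-r\rho/4$.

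Put $\mu=2lp\,\Omega/R_2^2$ and $U=2lp/r^2-\mu$. For fixed $p$ and bounded $\Omega$, Eq.~(\ref{trace}) gives
\begin{equation}\label{small}
|\langle Ua_\perp,b\rangle|\le C(l^{-1/2}+l/R_1)\|a_\perp\|_1\mathcal B_p^{1/2}=o(1)\|a_\perp\|_1\mathcal B_p^{1/2}.
\end{equation}
The boundaries couple to the phase through
\begin{equation}\label{wall}
\int U\varphi_ib\,r\,dr=lp\sqrt{R_i}\int\chi_i\Big(\frac1r-\frac{\Omega r}{R_2^2}\Big)\rho'\gamma\,dr=\sigma_i\gamma(R_i)+o(1)\mathcal B_p^{1/2},
\end{equation}
where
\[
\sigma_1=p\sqrt X\,u,\qquad\sigma_2=-p\sqrt{qX}\,v,\qquad u=1-q^2\Omega,\qquad v=1-\Omega .
\]
Indeed, within a fixed distance $L$ of $R_i$ we have $|\gamma-\gamma(R_i)|^2\le C_L\mathcal B_p/R_i$. The rest of the integral is a small multiple of $\mathcal B_p^{1/2}$ when $L$ is large. Inside the ring this follows from Eqs.~(\ref{bulk}) and (\ref{trace}). In the tails it follows from Eqs.~(\ref{tails}) and (\ref{trace}) and the Cauchy-Schwarz inequality. For $\Omega=0$ the same bounds give, uniformly in $p\geq1$,
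\begin{equation}\label{wallp}
|\langle U\varphi_i,b\rangle|\le C(p\mathcal B_p)^{1/2}.
\end{equation}

The proofs of Eqs.~(\ref{split})--(\ref{trace}) and (\ref{wall}) also apply on $(s,\infty)$, for $R_1+L\le s\le R_2/2$, whether or not $l\to\infty$. In that case only $\varphi_2$ is used, no boundary condition is imposed at $s$, and the constants do not depend on $s$. On that interval we also have $s\,a(s)^2\le\|a_\perp\|_1^2$.

\section{Stability analysis}

\subsection{The dipole mode of a wide beam}\label{dipole}

We first treat $p=1$ when $q=0$, with $l$ constant or not. By Eq.~(\ref{bulk}), $f'>0$ on $(0,R_2/2]$, and $f'$ is comparable to $l^2/R_2^3$ on $[R_2/4,R_2/2]$. The mean value theorem gives a point $s$ in the latter interval with $f''/f'=O(1/R_2)$.

Take $\mu_0=Tl/R_2^2$, with $T$ a large constant, and impose the single condition $\xi_2=0$. On $(s,\infty)$ the coupling term is at most $C_T(l/R_2)\|a\|\mathcal B_1^{1/2}$, by Eq.~(\ref{trace}). Since $l/R_2\to0$, Eq.~(\ref{gap}) shows that $\mathcal H_1^{(s,\infty)}(\mu_0)+\Theta(s)\geq0$. Minimizing the term with $\rho'$ in Eq.~(\ref{Hrep}) over $x$, we obtain
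\[
l^{-2}\mathcal H_1(\mu_0)\geq I+\frac{T}{R_2^2}\int_0^s\Big(1-\frac{Tr^2}{4R_2^2}\Big)\rho'y^2dr-\frac{\rho(s)y(s)^2}{s^2},\qquad I=\int_0^s\frac{\rho y'^2}{r}dr .
\]
Let $y_0^2$ be the minimum of $y^2$ on $[R_1,R_1+1]$, where $\rho'\geq c$. Since $\int_{R_1}^sr\,dr/\rho=[1/2+o(1)]s^2$, the Cauchy-Schwarz inequality gives $y^2\le Cy_0^2+\frac34s^2I$ on $[R_1,s]$. The weight in the middle term is negative only for $r>2R_2/\sqrt T$, and the integral of $\rho'$ over that part of $(0,s)$ is $o(1)$. Thus
\[
l^{-2}\mathcal H_1(\mu_0)\geq[\tfrac14-o(1)]I+[cT-C-o(1)]\,y_0^2/R_2^2,
\]
with $c$ and $C$ independent of $T$. For large $T$, criterion (ii) applies.

\subsection{Fixed angular momentum}

Let $l$ be constant, so that $q=0$, and let $2\le p\le\max(l,2)$. Fix $m'\in(m,p)$ and a small $\theta>0$. By property (c) there are arbitrarily large $K$ with $|f_0''/f_0'|\le\theta$ at $K$. For the core $f_0$, Eq.~(\ref{core}) shows that
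\begin{equation}\label{disc}
\mathcal H_p^{(0,K)}(0)+2\theta Ka(K)^2+m'\gamma(K)^2
\end{equation}
is nonnegative, and can vanish only if $a(K)=b(K)=0$. A null vector solves the Euler-Lagrange equations with their natural boundary conditions. It therefore also has $a'(K)=b'(K)=0$, and is zero. By compactness on the disc, the form (\ref{disc}) is coercive. Written in terms of $a$ and $b$, its coefficients converge as $f\to f_0$, so it is coercive for the finite beam too.

On $(K,\infty)$, the coupling of $a_\perp$ to $b$ is at most $(4l/K)\|a_\perp\|\mathcal B_p^{1/2}$, and $e_2=\sigma_2=0$. For large $K$, Eqs.~(\ref{split}), (\ref{gap}) and (\ref{wall}) give
\[
\mathcal H_p^{(K,\infty)}(0)\geq c(\|a_\perp\|_1^2+\xi_2^2)+(1-\theta)\mathcal B_p^{(K,\infty)},
\]
with $c$ independent of $\theta$. Moreover $\rho$ is close to $1$ on $[K,R_2/2]$, whose length in $\ln r$ diverges. Hence $\mathcal B_p^{(K,\infty)}\geq(p-\theta)\gamma(K)^2$. For small $\theta$, the exterior form dominates both boundary terms in (\ref{disc}) with room to spare. So $H_p(0)$ is bounded below by a positive constant, which may depend on $\epsilon$. Equation~(\ref{mono}) extends this bound to all $p\geq2$, and criterion (i) applies.

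For $p=0$, the same argument and $\int_K^\infty a_\perp^2dr/r\le K^{-2}\|a_\perp\|^2$ give
\[
\mathcal A_0(a)\geq cS^2-C\xi_2^2,\qquad S^2=\int_0^Ka^2r\,dr+\|a_\perp\|^2 .
\]
We have $\|f\|\le CR_2$ and $\langle\varphi_2,f\rangle=-[1/2+o(1)]R_2^{3/2}$. So $a\perp f$ implies $\xi_2^2\le CS^2/R_2$, and criterion (iii) holds. Together with Sec.~\ref{dipole}, this proves (I).

In the symmetry class of (III), which the flow preserves, only multiples of $k$ occur as azimuthal orders. In particular $p=1$ is absent. The second variation of the conserved action (the energy plus $\beta$ times the power) decomposes into the forms $\mathcal H_p(0)$. The operator $L_-$ is nonnegative, and zero is an isolated simple eigenvalue with eigenfunction $f$. The bounds above therefore make the second variation $H^1$-coercive on perturbations orthogonal to $\Psi$ and $i\Psi$ in the real scalar product. Such coercivity implies orbital stability modulo phase \cite{weinstein,gss}, which proves (III).

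\subsection{Large angular momentum}

Now let $l\to\infty$.

\emph{Radial perturbations.} Since $1/4=X(1-q)/2$, Eqs.~(\ref{split}) and (\ref{gap}) give
\[
\mathcal A_0(a)\geq c\|a_\perp\|_1^2+\tfrac12X(1+q)(\xi_1^2-\xi_2^2)-o(1)|\xi|^2 .
\]
We have $|\langle\varphi_i,f\rangle|=[1/2+o(1)]R_i^{3/2}$. So $a\perp f$ implies $|\xi_2|\le[q^{3/2}+o(1)]|\xi_1|+o(1)\|a_\perp\|$. As $q<1$, criterion (iii) holds.

\emph{High orders.} We show that $\mathcal H_p(0)\geq0$ for $p\geq p_0$, with $p_0$ fixed along the sequence. Take a partition $\omega_0^2+\omega_1^2=1$ with derivatives $O(1/R_1)$, where $\omega_0$ is supported in $r\le R_1/2$ and $\omega_1$ in $r\geq R_1/4$. For $w=(a,b)$, the localization formula gives
\[
\mathcal H_p(0)[w]\geq\mathcal H_p(0)[\omega_0w]-CR_1^{-2}\|\omega_0w\|^2+\mathcal H_p(0)[\omega_1w]-C\|\omega_1w/r\|^2 .
\]
For $r\le R_1/2$, $\rho$ is small and $(l^2+p^2)(a^2+b^2)\geq4lp|ab|$. The first term is thus at least $\|\omega_0w\|^2/2$ and absorbs the second.

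For $\omega_1w$, the coupling of $a_\perp$ to $b$ is at most $C(l/R_1)\|a_\perp\|\mathcal B_p^{1/2}$ for every $p$. When $p$ is large, the terms with $p^2/r^2$ absorb the localization error. By Eqs.~(\ref{split}), (\ref{gap}) and (\ref{wallp}), what remains is at least
\[
c\|a_\perp\|_1^2+\tfrac14\mathcal B_p+(cp^2-Cp)|\xi|^2,
\]
which is nonnegative for $p\geq p_0$.

\emph{Reduction of the remaining orders.} Fix $p\geq1$ and let $\Omega$ range over a compact subset of the complex plane. By Eqs.~(\ref{gap}) and (\ref{small}), the block of $H_p(\mu)$ on the pairs $(a_\perp,b)$ is the identity plus $o(1)$ in the scalar product defined by $\mathcal A_p(a_\perp)+\mathcal B_p$. We may therefore eliminate these variables exactly. The resulting Schur complement is a $2\times2$ matrix acting on $\xi$, analytic in $\Omega$. It is singular precisely at the eigenvalues. For real $\Omega$ it has as many negative directions as $\mathcal H_p(\mu)$.

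By Eqs.~(\ref{split}) and (\ref{wall}), its entries converge uniformly to
\[
[e_i+(p^2-1)/4]\delta_{ij}-\sigma_i\sigma_j\Gamma_{ij},
\]
where, for $j\in\mathbb R^2$,
\[
j^T\Gamma j=\lim\,\sup_\gamma\,[2j_1\gamma(R_1)+2j_2\gamma(R_2)-\mathcal B_p].
\]
In this limit $\rho$ may be replaced by the indicator function of $[R_1,R_2]$. For the upper bound, restrict $\mathcal B_p$ to $[R_1+L,R_2-L]$, move the evaluation points as in Eq.~(\ref{wall}), and let $L$ grow. For the lower bound, use the maximizer of the simplified problem, extended by constants. Hence $\Gamma$ consists of the end values of the Neumann Green function of $-\partial_t^2+p^2$ on an interval of length $\ln(1/q)$:
\[
\Gamma=\frac1p\begin{pmatrix}C_p&S_p\\S_p&C_p\end{pmatrix},\qquad C_p=\frac{1+q^{2p}}{1-q^{2p}},\qquad S_p=\frac{2q^p}{1-q^{2p}} .
\]
This includes $q=0$. After division by $X$, the limit of the Schur complement is
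\begin{equation}\label{D}
D=\begin{pmatrix}1+\frac12(p^2-1)(1-q)-pC_pu^2&p\sqrt q\,S_puv\\[2pt] p\sqrt q\,S_puv&-q+\frac12(p^2-1)(1-q)-pqC_pv^2\end{pmatrix}.
\end{equation}
Its terms represent centrifugal pressure, surface tension and the inertia of a swirling liquid annulus. Steady capillary waves on such an annulus were studied by Crowdy \cite{crowdy}.

\emph{Stability for $q<3/5$.} Choose $\Omega=1$, the frame that rotates with the flow at the outer boundary. Then $v=0$, $u=u_0\equiv1-q^2$, and $D$ is diagonal.

For $p=1$ we find $D_{11}=q^4$. So criterion (ii) holds if $q>0$, and Sec.~\ref{dipole} covers $q=0$. For $p\geq2$ we have $C_pu_0^2\le C_2u_0^2\le1-q^2$, and therefore
\begin{align}
D_{11}&\geq1+(1-q)\Big[\frac{p^2-1}{2}-p(1+q)\Big]\geq\frac{1-3q+4q^2}{2}>0,\label{D11}\\
D_{22}&\geq\frac{3-5q}{2}.\nonumber
\end{align}
Thus criterion (i) holds for $2\le p<p_0$ when $q<3/5$. By Eq.~(\ref{radii}), this condition is $\kappa<15/16$. All azimuthal orders are now covered, and the first half of (II) follows.

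\emph{Instability for $3/5<q<1$.} Take $p=2$, and put $\alpha=(5-3q)/4$ and $\eta=(5q-3)/(4q)$. Both are positive. Using $C_2^2-S_2^2=1$, we get
\begin{equation}\label{quartic}
\frac{\det D}{4q}=\eta(C_2u^2-\alpha)-v^2(C_2\alpha-u^2),\qquad v=\frac{u-u_0}{q^2}.
\end{equation}
This is a polynomial of degree four in $u$. Inequality (\ref{D11}) holds for all $q<1$ and gives $u_0^2<\alpha/C_2$. Consequently every real root lies in one of the two intervals $\alpha/C_2<u^2<C_2\alpha$, where it solves
\[
Z(u)\equiv\frac{C_2u^2-\alpha}{(C_2\alpha-u^2)(u-u_0)^2}=\frac1{\eta q^4}.
\]
On these intervals,
\[
\frac12\frac{d\ln Z}{d|u|}=\frac{C_2|u|}{C_2u^2-\alpha}+\frac{|u|}{C_2\alpha-u^2}-\frac1{|u-u_0|}.
\]
For $u<0$ this is positive, because the first term exceeds $1/|u|$. For $u=t\sqrt\alpha>0$, positivity is equivalent to
\[
C_2t^4-2t^2+C_2>t\,u_0(C_2^2-1)/\sqrt\alpha .
\]
The left side is at least $(C_2-1)(t^4+1)$, and $u_0(C_2+1)=2/(1+q^2)$. It is therefore enough that
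\[
t^3+\frac1t>\frac{2}{(1+q^2)\sqrt\alpha}.
\]
Here the left side is at least $4\cdot3^{-3/4}>1.75$. The right side is below $1.65$ at $q=3/5$. It decreases on $[3/5,1]$, since $4q/(1+q^2)>3/2\geq3/(5-3q)$ there.

Each interval thus contains at most one root, and that root is simple. Hence the quartic (\ref{quartic}) has a pair of nonreal roots. By Hurwitz's theorem they persist as zeros of the determinant of the exact Schur complement. They give a conjugate pair of eigenvalues $\mu=4l\Omega/R_2^2$, with a growth rate of order $l^{-3}$. This completes the proof of (II) and of Eq.~(\ref{law}).

For $n_2=n_4=1$ the result reads
\[
\beta_l=\frac3{16}-\frac{45}{256\,l^2}+o(l^{-2}).
\]
The first two terms give $0.1765$ for $l=4$ and $0.1805$ for $l=5$. The thresholds computed in Ref.~\cite{pego} are $0.1769$ and $0.1806$.

\section{Conclusions}

We have established three properties of vortex beams in cubic-quintic media. First, every charge has a window of spectral stability that extends up to $\beta_{cr}$, as conjectured in Refs.~\cite{pego,michinel}. Second, the relative width of the window is asymptotic to $15/(16l^2)$. Its edge corresponds to the radius ratio $3/5$, at which surface tension ceases to hold the outer boundary against a quadrupole deformation. Third, close to $\beta_{cr}$ the beams are nonlinearly stable under perturbations with a discrete rotational symmetry. We do not claim nonlinear stability under arbitrary perturbations, where the radiative mechanism of Ref.~\cite{cuccagna} may act over very long distances.

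\end{document}
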